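# Optimal evaporative cooling of trapped dipolar fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fastest rate at which evaporation can cool polarized fermions toward zero temperature. The analysis uses the full quantum Boltzmann equation in phase space with the anisotropic dipolar cross section, and makes no ergodic or quasi-equilibrium approximation. For almost every harmonic trap and any thermal initial state, the lowest $T/T_F$ attainable in a long time $t$ falls as $e^{-\lambda t}$, with $\lambda=c_*m\bar\sigma\Delta^2/4\pi^2\hbar^3$. Here $\bar\sigma$ is the mean cross section and $\Delta$ is the allowed drop of the Fermi energy. The constant $c_*$ is universal. We characterize it by a variational problem and prove that $1/4\le c_*\le81/289$. A linear ramp followed by a sudden cut comes within 13% of the shortest possible cooling time. The result also holds for balanced hyperfine mixtures.

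## I. Introduction

Evaporation is the standard route to degenerate Fermi gases [1]. It relies on elastic collisions, which freeze out for identical fermions with short range forces. Geist, Idrizbegovic, Marinescu, Kennedy, and You [2] proposed to restore them with the dipole interaction induced by an electric field [3]. Dipolar evaporation has since produced degenerate gases of magnetic atoms [4] and polar molecules [5,6].

The kinetic theory of Ref. [2] assumed an ergodic distribution [7] and replaced the anisotropic scattering by an equivalent s-wave process. Its simulations showed classical behavior down to about $0.5\,T_F$, followed by a slowing due to Pauli blocking. An optimization within truncated Fermi-Dirac distributions also found a collapse of the efficiency [8], and a quasi-equilibrium model predicted that $\mu/k_BT$ stays of order unity [9]. Monte Carlo studies now include the anisotropy and reach below $0.1\,T_F$ [10]. Recent work stresses that rethermalization is suppressed as $(T/T_F)^2$ and identifies this as a bottleneck [6,11].

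Must the cooling rate itself vanish as $T\to0$? A hole lying a finite distance below the Fermi level is filled at a finite rate, by the Auger process discussed by Timmermans [12]. It is also known that spilling atoms from below the Fermi level leaves very little entropy [13], and hole filling by an external reservoir has been proposed as a cooling method [14]. The obstacle to combining spilling with Auger filling is that two shallow holes can collide and make a deep one. The best cooling rate is set by this competition. To our knowledge it has not been determined before, even in the ergodic approximation.

In this paper we show that the optimal cooling is exponential in time, with the rate

$$\lambda=c_*\,\frac{m\bar\sigma\Delta^2}{4\pi^2\hbar^3},\qquad \frac14\le c_*\le\frac{81}{289}\approx0.280 .\tag{1}$$

In Section II we set up the kinetic equation and prove that every slow evaporation produces a Fermi sea. In Section III we define $c_*$, construct ramps that approach the rate (1), and prove that no ramp exceeds it. The precise statement is in Section III D. Section IV treats spin mixtures, and Section V concludes.

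## II. Collision kinetics of polarized atoms in phase space

A field along $\hat e$ induces the interaction $-C_EP_2(\cos\theta)/R^3$, where $C_E$ is proportional to the square of the field [3]. Let atoms with momenta $\vec p,\vec p_3$ scatter into $\vec p_1,\vec p_2$. The conservation laws place these momenta at the vertices of a rectangle,

$$\vec p_1=\vec p+\vec a,\qquad \vec p_2=\vec p+\vec b,\qquad \vec p_3=\vec p+\vec a+\vec b,\qquad \vec a\cdot\vec b=0 .$$

At threshold and away from resonances, the differential cross section of identical fermions is [15]

$$S(\hat a,\hat b)=2a_d^2\big[(\hat a\cdot\hat e)^2-(\hat b\cdot\hat e)^2\big]^2,\qquad a_d=\frac{mC_E}{4\hbar^2}.\tag{2}$$

We use only the following properties of $S$. It is a continuous function of the two orthogonal directions, even in each, symmetric under their exchange, and positive almost everywhere. Its average over orthonormal pairs defines $\bar\sigma=4\pi\langle S\rangle$. For Eq. (2), $\bar\sigma=32\pi a_d^2/15$.

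Write $z=(\vec r,\vec p)$, $dz=d\vec r\,d\vec p/(2\pi\hbar)^3$, and $\epsilon=p^2/2m+m\sum_i\omega_i^2r_i^2/2$. The free motion is denoted by $\Phi_s$, and a dot on a distribution denotes the derivative along it. The quantum Boltzmann equation for the occupation $f$ and the hole density $h=1-f$ is

$$\dot f=Gh-Lf,\qquad G=\int d\nu\,f_1f_2h_3,\qquad L=\int d\nu\,h_1h_2f_3,\tag{3}$$

$$d\nu=\frac{4S(\hat a,\hat b)}{m(2\pi\hbar)^3}\,\delta(\vec a\cdot\vec b)\,d\vec a\,d\vec b ,$$

where $f_j=f(s,\vec r,\vec p_j)$. This is the usual collision integral, since $|\vec p-\vec p_3|\,d\vec p_3\,d\hat q'=4\delta(\vec a\cdot\vec b)\,d\vec a\,d\vec b$, with $\hat q'$ the outgoing relative direction.

As in Ref. [2], evaporation removes every atom with $\epsilon\ge K(s)$. Thus $f=0$ above the cut and Eq. (3) holds below it. A *ramp* is any piecewise monotone function $K(s)\le K_0$, with jumps allowed. The maximum depth $K_0$ is finite but arbitrary.

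We make two assumptions.

1. The frequencies $\omega_x,\omega_y,\omega_z$ are rationally independent, as they are for almost every trap.
2. The initial distribution $f_0$ has $N_0>0$ atoms and finite energy, is even under $z\to-z$, and satisfies $\sup f_0<1$. Every thermal state with $T>0$ qualifies.

These assumptions exclude undamped sloshing, breathing, and rotation of the cloud. The field direction and the ratio of collision rate to trap frequency are arbitrary.

All collisions that contribute have their four vertices in the bounded region $\Omega=\{\epsilon<2K_0\}$, and we restrict all phase space integrals accordingly. The rates $G$ and $L$ are then bounded and Lipschitz in the supremum norm. Picard iteration along the orbits gives a unique global solution with $0\le f\le1$, and uniqueness keeps it even. (See Ref. [16] for the general existence theory.)

Below, $\|\cdot\|$ is the $L^1(dz)$ norm, and $C$ denotes constants independent of the ramp and its duration. The measure $dz\,d\nu$ is invariant under the symmetries of the rectangle. Hence, for $w\ge0$ and $j=1,2,3$,

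$$\int dz\int d\nu\;w_j\le C\|w\|,\qquad \|G[f]-G[g]\|\le C\|f-g\| .\tag{4}$$

Let $\mu=\hbar(6N\omega_x\omega_y\omega_z)^{1/3}=k_BT_F$ be the Fermi energy of $N$ atoms, and let $F_\mu$ be the indicator function of $\{\epsilon<\mu\}$. Following Ref. [2], we define $T$ as the temperature of the Fermi distribution with the same number and energy as $f$. The energy above the ground state is

$$\mathcal E_x=\int dz\,|\epsilon-\mu|\,|f-F_\mu|\simeq\frac{\pi^2}{2}N\mu\,(T/T_F)^2,\tag{5}$$

where the second form is the asymptotic relation as $T/T_F\to0$.

### A. The filling rate of a hole

We first find how the energies $\epsilon_1,\epsilon_2$ are distributed under $d\nu$. Put $\vec a=\alpha_1\hat a$ and $\vec b=\alpha_2\hat b$ with $\alpha_j$ of either sign. Then

$$\delta(\vec a\cdot\vec b)\,d\vec a\,d\vec b=2\pi^2|\alpha_1\alpha_2|\,d\alpha_1\,d\alpha_2\,dO ,$$

where $dO$ is the normalized uniform measure on orthonormal pairs.

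For $\epsilon_1>\epsilon$, the equation $2m(\epsilon_1-\epsilon)=\alpha_1^2+2\alpha_1\vec p\cdot\hat a$ has two roots of opposite sign. With $d^2=(\vec p\cdot\hat a)^2+2m(\epsilon_1-\epsilon)$, their moduli add to $2d$, and each has $|d\alpha_1/d\epsilon_1|=m/d$. Their total weight is therefore $2m\,d\epsilon_1$, whatever the direction $\hat a$. The same holds for $\alpha_2$. Averaging over $dO$ gives, exactly and at every $(\vec r,\vec p)$,

$$d\nu\to\kappa\,d\epsilon_1d\epsilon_2\quad(\epsilon_1,\epsilon_2>\epsilon),\qquad \kappa=\frac{m\bar\sigma}{\pi^2\hbar^3}.\tag{6}$$

For constant $S$, the symmetry of $dz\,d\nu$ extends this to all energies, with the familiar factor $\min(p,p_1,p_2,p_3)/p\le1$ [7]. For general $S$ the density in $(\epsilon_1,\epsilon_2)$ is thus at most $\Lambda=\kappa\max S/\langle S\rangle$.

Consider a hole at depth $x=\mu-\epsilon$ in the sea $F_\mu$. It is filled by collisions with $\epsilon_1,\epsilon_2<\mu<\epsilon_1+\epsilon_2-\epsilon$. This region is a triangle of area $x_+^2/2$ on which Eq. (6) applies, where $x_+=\max(x,0)$. Hence

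$$G[F_\mu]=\Gamma(x)\equiv\tfrac12\kappa x_+^2 .\tag{7}$$

Despite the anisotropy of Eq. (2), this rate depends on neither position nor direction.

### B. Formation of a Fermi sea

Let $\mu(s)$ be the Fermi energy of the atoms left at time $s$. We now prove that, uniformly over all ramps,

$$\frac1t\int_0^t ds\,\|f(s)-F_{\mu(s)}\|\to0\qquad(t\to\infty).\tag{8}$$

*Detailed balance.* Put $X=f_1f_2hh_3$, $Y=ff_3h_1h_2$, and $D[f]=\int dz\,d\nu\,|X-Y|$. On all of $\Omega$, the change of $f$ along orbits is the collision term $\int d\nu\,(X-Y)$ minus a nonnegative removal term of total mass at most $N_0$.

Take a small $\eta>0$ and let $\chi(f)=(f+\eta)\ln(f+\eta)+(h+\eta)\ln(h+\eta)$. The integral $\int\chi\,dz$ is bounded, and removal changes it by at most $C\ln(1/\eta)$ in total. Collisions decrease it at the rate

$$\tfrac14\int dz\,d\nu\,(X-Y)\ln(X_\eta/Y_\eta),$$

where the subscript means that $\eta$ is added to each factor. Since $|X-X_\eta|+|Y-Y_\eta|\le C\eta$, the integrand is at least $(X-Y)^2/C-C\eta\ln(1/\eta)$. Choosing $\eta=1/t$ and applying the Schwarz inequality gives

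$$\frac1t\int_0^tD[f(s)]\,ds\le C\sqrt{\frac{\ln t}{t}} .\tag{9}$$

*Local Fermi spheres.* Let $B[f]$ be the integral over $\vec r$ of the $L^1$ distance from $f(\vec r,\cdot)$ to the indicator functions of balls in momentum space, the empty ball included. Clearly $|B[f]-B[g]|\le C\|f-g\|$. We claim that for each $\eta>0$ there is a constant $C_\eta$ with

$$B[f]\le\eta+C_\eta D[f].\tag{10}$$

It suffices to consider one position. Let $0\le g_n(\vec p)\le1$ have a common bounded support, with $\int d\vec p\,d\nu\,|X-Y|\to0$. We must show that a subsequence converges in $L^1$ to the indicator of a ball.

Take a weakly convergent subsequence, with limit $g$. We pass to the limit by a compactness argument in the spirit of Ref. [17]. In

$$X-Y=f_1f_2(1-f-f_3)-ff_3(1-f_1-f_2),$$

each term contains two opposite vertices and at most one other. By symmetry we may take these to be $\vec p_1,\vec p_2$ and $\vec p$. Test against a continuous function that vanishes near $\vec a=0$ and $\vec b=0$. Its product with $S$ is a uniform limit of sums of products $\chi_0(\vec p)\chi_1(\vec a)\chi_2(\vec b)$. At fixed $\vec p$ we then meet

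$$\int d\hat a\,d\hat b\;\delta(\hat a\cdot\hat b)A_1(\hat a)A_2(\hat b),\qquad A_j(\hat n)=\int_0^\infty g_n(\vec p+\alpha\hat n)\chi_j(\alpha\hat n)\,\alpha\,d\alpha .$$

The $A_j$ converge weakly in $L^2$ on the unit sphere. The kernel $\delta(\hat a\cdot\hat b)$ is compact, because its eigenvalues $2\pi P_l(0)$ tend to zero. The integral therefore converges boundedly for every $\vec p$, and may be multiplied by the weakly convergent factor $g_n(\vec p)$. It follows that $g$ satisfies $X=Y$ almost everywhere.

Lu proved that a nonzero integrable $g$ on $\mathbb R^3$, with $0\le g\le1$ and $X=Y$ almost everywhere, is either a Fermi-Dirac distribution or the indicator of a ball [18]. Bounded support excludes the first case. Weak convergence of functions with values in $[0,1]$ to an indicator is strong convergence, which proves Eq. (10).

*A geometric fact.* Suppose that a bounded set $\Sigma\subset\mathbb R^2\times\mathbb R^j$ meets $\ell\times\mathbb R^j$ in a ball for almost every line $\ell\subset\mathbb R^2$. Then $\Sigma$ is a ball. Here balls may be empty and null sets are ignored.

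To see this, let $\rho(q)$ and $c(q)$ be the squared radius and the center of the fiber over $q\in\mathbb R^2$. On almost every line, $\rho$ has the form $[\rho_0-(u-u_0)^2]_+$ in the arc length $u$, and $c$ is constant where $\rho>0$. Thus $\rho$ is uniformly Lipschitz along almost all lines in two independent directions, and so has a Lipschitz representative. By continuity it has the stated form on every line. The lines through a maximum $q_0$ give $\rho(q)=[\rho(q_0)-|q-q_0|^2]_+$. On the disc $\rho>0$ the center has zero derivative in two directions and is constant. Hence $\Sigma$ is a ball.

*From local spheres to a global sea.* In the coordinates $(m\omega_ir_i,p_i)$ the free motion rotates three planes through the angles $\omega_is$. Let $g_n$ be even, supported in $\Omega$, with values in $[0,1]$, and suppose that $\int_0^nB[g_n\circ\Phi_{-s}]\,ds\to0$. Along a subsequence the integrand tends to zero for almost every $s>0$.

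At any such time, a momentum shift $\vec\zeta$ changes $g_n\circ\Phi_{-s}$ by at most $C|\vec\zeta|+o(1)$ in norm. Choose two such times with $\sin\omega_i(s-s')\ne0$ for all $i$. The corresponding shifts of $g_n$ span phase space. By the Kolmogorov-Riesz criterion, a subsequence converges in norm to some $g$.

By assumption 1 the rotations $\Phi_s$ are dense among all independent rotations of the three planes. Hence $B$ vanishes for every such rotation of $g$. Applying the geometric fact to the three planes in turn, with $j=2,3,4$, shows that $g$ is the indicator of a six-dimensional ball. Since $g$ is even, $g=F_\mu$ for some $\mu\ge0$.

It follows by contradiction that for each $\eta>0$ there are $u,\eta'>0$ with the following property: if $\int_0^uB[f(s)\circ\Phi_{-s'}]\,ds'\le\eta'$, then $\|f(s)-F_{\mu(s)}\|\le\eta$. For $0\le s'\le u$ we also have

$$\|f(s+s')-f(s)\circ\Phi_{-s'}\|\le\int_s^{s+u}D+N(s)-N(s+u).$$

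Together with Eqs. (9) and (10), this shows that the condition fails only for a fraction of the times $s\in[0,t]$ that vanishes uniformly as $t\to\infty$. This proves Eq. (8).

## III. Evaporation into the Fermi sea

Fix the number $N_f$ of atoms to be kept, with $0<N_f<N_0$. Let $\mu_0$ and $\mu_f$ be the Fermi energies of $N_0$ and $N_f$ atoms. Put

$$\Delta=\mu_0-\mu_f,\qquad \Gamma_\Delta=\Gamma(\Delta),$$

and take $K_0>\mu_0$.

### A. A variational problem for the hole density

For a ramp of duration $t$, introduce the scaled time $\tau=s/t$, the energy label $y=(\mu_0-\epsilon)/\Delta$, and the scaled Fermi level $k=(\mu_0-\mu)/\Delta$. We expect a hole density of the form $\exp[-\Gamma_\Delta t\,\varphi(y,\tau)]$. Auger filling limits the growth of $\varphi$, and collisions between holes make it subadditive in the depth $y-k$. This motivates the following definition, which Sections III B and III C justify.

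A nondecreasing function $k:[0,1]\to[0,1]$ and a function $\varphi(y,\tau)\ge0$, defined for $y\ge0$, form an *admissible pair* if

- (i) $\varphi(y,0)=0$, and $\varphi$ is nondecreasing in $y$;
- (ii) $\varphi(y,\tau)\le\varphi(y,\tau')+\int_{\tau'}^{\tau}(y-k)_+^2\,d\tau''$ for $\tau'<\tau$;
- (iii) $\varphi(y,\tau)\le\varphi(y_1,\tau)+\varphi(y_2,\tau)$ whenever $y_1+y_2>y+k(\tau)$.

We define

$$c_*=\sup\varphi(1,1)\tag{11}$$

over all admissible pairs. No physical parameter enters this definition.

The pair

$$k=\frac\tau2,\qquad\varphi=\frac{\tau^2}{2}\Big(y-\frac\tau2\Big)_+\tag{12}$$

is admissible. Conditions (i) and (iii) are immediate. With $x=y-\tau/2>0$, condition (ii) follows from $\partial_\tau\varphi=\tau x-\tau^2/4\le x^2$. Hence $c_*\ge1/4$.

For the upper bound we trace holes backward in time. Fix $c$ with $81/289<c<1$, and start from a list of $M\gg1$ labels, all equal to 1. Lower a level $\ell$ from 1 to 0, and put $x_i=y_i-\ell$ and $W_n=\sum_ix_i^n$. Whenever $W_2$ reaches $cM$, replace a largest $x_i$ by two entries $x_i/2$.

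Each split preserves $W_1$ and lowers $W_2$ by at most $1/2$. The first occurs at $\ell=1-\sqrt c$, where $W_1=M\sqrt c$. Thereafter $cM-\tfrac12\le W_2\le cM$.

Both the splits and the lowering of $\ell$ preserve the property that all $x_i$ lie in some interval $[a,2a]$. Summing $(x_i-a)(2a-x_i)\ge0$ gives $W_2+2a^2W_0\le3aW_1$, and hence the Kantorovich inequality $W_0W_2\le\frac98W_1^2$. Since $dW_1/d\ell=-W_0$, we have, down to $\ell=0$,

$$\frac1{W_1}\ge\frac1{M\sqrt c}-\frac{9(1-\sqrt c)}{8(cM-1/2)} .$$

The right side is positive for large $M$ because $\sqrt c>9/17$. Thus $W_1$ and $W_0$ stay bounded. There are only finitely many splits, at levels $\ell_1>\dots>\ell_J>0$, and we set $\ell_{J+1}=0$.

Now take any admissible pair. Let $\Psi_j(\tau)$ be the sum of $\varphi(y_i,\tau)$ over the list obtained after $j$ splits. By (ii), $\Psi_j$ grows at a rate at most $cM$ while $k(\tau)\ge\ell_{j+1}$. By (iii), $\Psi_{j-1}\le\Psi_j$ whenever $k(\tau)<\ell_j$.

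Let $\tau_j=\sup\{\tau:k(\tau)<\ell_j\}$, or zero if this set is empty. Go backward from $\tau=1$, passing from $\Psi_{j-1}$ to $\Psi_j$ at time $(\tau_j-\eta)_+$. All the $\Psi_j$ vanish at $\tau=0$, so $M\varphi(1,1)\le cM+O(\eta)$. Letting $\eta\to0$ and $c\to81/289$ proves the bounds on $c_*$ in Eq. (1).

### B. Ramps that attain the exponent

Fix an admissible pair and a small $\delta>0$. In this subsection $x=K(s)-\epsilon$ is the depth below the cut, and the time $s$ restarts at each stage.

*First stage.* We reach $K=\mu_0-2\delta$ with $h\le\eta_0$ everywhere below the cut, for any prescribed $\eta_0>0$, in a time independent of $t$.

Hold the cut at $K_0$. Every lost atom carries at least the energy $K_0$, so $\mu(s)>\mu_0-\delta$ at all times if $K_0$ is large enough. By Eq. (8) there is a time at which $\|f-F_\mu\|\le\eta$. At that time lower the cut to $K=\mu_0-\delta$ and hold it again.

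Collisions conserve $\int xf\,dz$, and escaping atoms have $x\le0$. Hence $\int_{x>0}xh\,dz$ cannot increase, and $\int_{x>0}h\,dz\le C\sqrt\eta$ from then on.

To obtain a pointwise bound we integrate twice along the orbits, a standard device in kinetic theory [19]. Let $n(s,\vec r)=\int_{x>0}h\,d\vec p$. The marginal density of $\vec a$ under $d\nu$ is at most $C/|\vec a|$, so the Schwarz inequality gives $\int_{x_1>0}d\nu\,h_1\le C\sqrt n$.

Keeping only the collisions of Eq. (7) in $G$ gives $G\ge\Gamma(x)-C\sqrt n$. In $L$ at least one of $\vec p_1,\vec p_2$ lies below the cut, so $L\le C\sqrt n$. Therefore, for $s\ge u$,

$$h(s,z)\le e^{-\Gamma(x)u}+C\int_0^uds'\sqrt{n\big(s-s',\vec r\,'\big)},\tag{13}$$

where $r_i'=r_i\cos\omega_is'-p_i\sin(\omega_is')/m\omega_i$.

Integrate this over $\vec p$, change variables from $\vec p$ to $\vec r\,'$, and use $\int\sqrt n\,d\vec r\le C\eta^{1/4}$. The result is

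$$\sup_{\vec r}n(s,\vec r)\le\frac C{\sqrt u}+C\int_0^uds'\,\min\Big\{1,\frac{\eta^{1/4}}{\prod_i|\sin\omega_is'|}\Big\}.$$

This is as small as we wish if $u$ is large and then $\eta$ is small.

Now choose $u'$ with $e^{-\Gamma(\delta)u'}\le\eta_0/2$, and then $u$ and $\eta$ so that $Cu'\sup\sqrt n\le\eta_0/2$. A second use of Eq. (13), with window $u'$, gives $h\le\eta_0$ for $x\ge\delta$ at time $u+u'$. A cut by $\delta$ completes the stage.

*A comparison principle.* From here on $K$ is nonincreasing. Let $H$ be the essential supremum of $h$ below the cut. Then $G\ge\Gamma(x)(1-2H)$, and

$$\dot h\le-\Gamma(x)h+\mathcal R[h],\qquad \mathcal R[h]=2\Gamma(x)Hh+\int_{x_3>0}d\nu\,h_1h_2 ,$$

with $h=1$ above the cut. The operator $\mathcal R$ is increasing in $h$ and Lipschitz in the supremum norm.

Consider the function

$$\bar h=A(s)\,e^{-\beta(s)x-P(x,s)},\qquad 0<A\le1 .$$

Here $P\ge0$ is nondecreasing in $x$, and $P(x)\le P(x_1)+P(x_2)$ when $x_1+x_2>x$. Note that $x_3=x_1+x_2-x$.

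Collisions with one of $x_1,x_2$ negative contribute to $\mathcal R[\bar h]$ at most

$$2\Lambda\int_x^\infty(x_1-x)\bar h(x_1)\,dx_1\le\frac{2\Lambda\bar h}{\beta^2}.$$

Those with both positive contribute at most

$$\Lambda A^2e^{-P(x)}\int_x^\infty we^{-\beta w}dw=\frac{\Lambda A(1+\beta x)\,\bar h}{\beta^2}.$$

Thus $\mathcal R[\bar h]\le Z\bar h$, where

$$Z=2A\Gamma(x)+\Lambda\,\frac{2+A+A\beta x}{\beta^2}.\tag{14}$$

Suppose that $h\le\bar h$ initially, and that $\ln\bar h+\int^s(\Gamma-Z)\,ds'$ is nondecreasing at fixed $\epsilon$. Let $d(s)$ be the supremum of $(h-\bar h)_+$ below the cut up to time $s$. Since $\mathcal R[h]\le\mathcal R[\bar h]+Cd$, integration along the orbits gives $d(s)\le C\int_0^sd$. Hence $d=0$, and $h\le\bar h$ throughout.

*Second stage.* Take $A=1/4$ and $P=0$, and lower the cut with speed $v$. The comparison condition becomes

$$\beta v-\dot\beta x+\frac{\kappa x^2}4\ge\frac{\Lambda x}{4\beta}+\frac{9\Lambda}{4\beta^2}.$$

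Completing the square shows that it holds for all $x$ if $v=C(\dot\beta^2/\beta+\beta^{-3})$ with $C$ large enough. Choose

$$\sqrt\beta=(s+s_0)^{1/3}+\zeta s/\sqrt t,\qquad0\le s\le\delta t,$$

in any fixed system of units. The total descent of the cut is at most $C(s_0^{-1/3}+\zeta^2\delta)$, which is below $\delta$ for large $s_0$ and small $\zeta$. The first stage supplies the initial condition, with $\eta_0=\frac14\exp(-s_0^{2/3}\mu_0)$.

At the end of this stage $\beta\ge\zeta^2\delta^2t$. A cut to $K_2=\mu_0-4\delta$ therefore leaves $h\le e^{-\alpha t}$, with $\alpha=\zeta^2\delta^3$.

*Third stage.* The remaining time is $t'=(1-\delta)t-O(1)$. Put $\Delta'=\Delta-5\delta$ and

$$K(s)=K_2-\Delta'k(s/t'),\qquad P=\Gamma(\Delta')\,t'\,\varphi\Big(\frac{K_2-\epsilon}{\Delta'},\frac s{t'}\Big).$$

Conditions (i) and (iii) give the required properties of $P$. Condition (ii) says that $P-\int^s\Gamma\,ds'$ is nonincreasing at fixed $\epsilon$.

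Take a constant $\beta$ with $2\Lambda/\beta^2<\alpha/4$, and let $A=\exp(\beta\mu_0-\alpha t+\alpha s/2)$. Then $h\le\bar h$ initially. Moreover $A\to0$ uniformly as $t\to\infty$, so $Z\le\alpha/2=\dot A/A$ for large $t$. Since $-\beta x$ is nondecreasing at fixed $\epsilon$, the comparison principle applies.

A final cut to $K=K_2-\Delta'=\mu_f+\delta$ leaves

$$h\le\exp[-\Gamma(\Delta')\,t'\varphi(1,1)].\tag{15}$$

For large $t$ more than $N_f$ atoms remain. Because $F_K$ minimizes $\int(\epsilon-K)f\,dz$, we have $\mathcal E_x\le\int_{x>0}xh\,dz$. By Eq. (5), $T/T_F$ therefore decays with a rate that tends to at least $\varphi(1,1)\Gamma_\Delta/2$ as $\delta\to0$. Taking the supremum over admissible pairs gives the rate (1).

### C. A limit on every ramp

Consider any sequence of ramps with durations $t_n\to\infty$ that each keep at least $N_f$ atoms. The functions $k_n(\tau)=[\mu_0-\mu(\tau t_n)]/\Delta$ are nondecreasing, with values in $[0,1]$. By Helly's theorem we may assume that they converge pointwise to a function $k$. We construct an admissible pair from the actual hole densities.

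We call a sequence of sets *negligible* if its measure tends to zero. Let $y(z)$ be the label of the point $z$, and let $\Omega_y=\{z\in\Omega:y(z)\le y\}$. Define $\psi(y,\tau)$ as the infimum of all $c\ge0$ such that

$$h(\tau t_n,z)\ge e^{-c\Gamma_\Delta t_n}\quad\text{on }\Omega_y\text{ outside a negligible set}.$$

Since $\sup f_0<1$, the function $\psi$ satisfies (i).

*Filling of holes.* On every orbit $\dot h\ge-Gh$, and the cut can only raise $h$. By Eqs. (4), (7), and (8), the time average of $\|G-\Gamma_\Delta(y(z)-k)_+^2\|$ tends to zero. Outside a negligible set of orbits we therefore have, for all $s'<s$ simultaneously,

$$h(s)\ge h(s')\exp\Big\{-\Gamma_\Delta t_n\Big[\int_{s'/t_n}^{s/t_n}(y(z)-k)_+^2\,d\tau+o(1)\Big]\Big\}.\tag{16}$$

The motion preserves measure and labels, so $\psi$ satisfies (ii).

*Collisions between holes.* Let $\tau_1<\tau_2$ and $y>\max(y_1,y_2)$, and suppose that $3\xi\equiv y_1+y_2-y-k(\tau_2)>0$. We show that

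$$\psi(y,\tau_2)\le\psi(y_1,\tau_1)+\psi(y_2,\tau_1)+3y^2(\tau_2-\tau_1).\tag{17}$$

Points with $y(z)\le\max(y_1,y_2)$ are covered by Eq. (16). It remains to treat the labels between $\max(y_1,y_2)$ and $y$.

By Eq. (8) there are time intervals $I_n\subset[\tau_1t_n,\tau_2t_n]$ of unit length with $\int_{I_n}\|f-F_\mu\|\,ds\to0$. Fix $\eta>0$. Outside a negligible subset of $I_n\times\Omega$ the following two bounds hold. First, $f\ge1/2$ wherever the label exceeds $k(\tau_2)+\xi$. Second, by Eq. (16),

$$h\ge w_j\equiv\exp\{-\Gamma_\Delta t_n[\psi(y_j,\tau_1)+y^2(\tau_2-\tau_1)+\eta]\}\quad\text{on }\Omega_{y_j},\qquad j=1,2 .$$

In $L(z)$ keep only the collisions in which vertex $j$ has its label in $(y_j-\xi,y_j)$, for $j=1,2$. Both vertices have higher energy than $z$, so by Eq. (6) these collisions have measure exactly $\kappa\Delta^2\xi^2$. Their remaining vertex has a label greater than $y_1+y_2-2\xi-y=k(\tau_2)+\xi$.

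By Eq. (4), the collisions with a vertex in the exceptional set have vanishing total measure. Markov's inequality then gives, outside a negligible set of orbits,

$$\int_{I_n}L\,ds\ge\tfrac14\kappa\Delta^2\xi^2\,w_1w_2 .$$

Below the cut $\dot h\ge L-Ch$, and above it $h=1$. Hence $h$ is at least a constant times $w_1w_2$ at the end of $I_n$. Propagating to time $\tau_2t_n$ with Eq. (16) and letting $\eta\to0$ proves Eq. (17).

*The admissible pair.* By (ii), $\psi(y,\tau)-y^2\tau$ is nonincreasing in $\tau$, so left limits exist. Define $\varphi(y,\tau)=\psi(y,\tau^-)$ for $\tau>0$ and $\varphi(y,0)=0$. Then $\psi\le\varphi$, and $\varphi$ inherits (i) and (ii).

For $y>\max(y_1,y_2)$, condition (iii) follows from Eq. (17) as $\tau_1<\tau_2$ increase to $\tau$. In the other case it follows from (i). Thus $(k,\varphi)$ is admissible. For $b>1$ the rescaled pair $k/b$, $\varphi(by,\tau)/b^2$ is admissible too, and so

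$$\psi(b,1)\le\varphi(b,1)\le c_*b^2 .$$

Take $1<b<\mu_0/\Delta$. The shell $(1+b)/2<y(z)<b$ has positive measure and lies a fixed distance below the final Fermi level. Its contribution to Eq. (5) gives

$$\liminf_{n\to\infty}\frac{\ln\mathcal E_x}{t_n}\ge-\Gamma_\Delta\,\varphi(b,1)\ge-c_*b^2\Gamma_\Delta .\tag{18}$$

Letting $b\to1$ shows that $T/T_F$ cannot decay at a rate greater than $c_*\Gamma_\Delta/2$.

### D. Results

Sections III A to III C establish the following statement.

> Let $f$ obey Eq. (3) under assumptions 1 and 2, and let $0<N_f<N_0$. Let $\Theta(t)$ be the infimum of the final $T/T_F$ over all ramps of duration $t$ and depth at most $K_0$ that keep at least $N_f$ atoms. For every $\delta>0$, every sufficiently large $K_0$, and all sufficiently large $t$,
>
> $$e^{-(\lambda+\delta)t}\le\Theta(t)\le e^{-(\lambda-\delta)t},\qquad\lambda=c_*\frac{m\bar\sigma\Delta^2}{4\pi^2\hbar^3}.\tag{19}$$
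>
> The constant $c_*$ is defined by Eq. (11) and satisfies $1/4\le c_*\le81/289$.

The lower bound on $\Theta$ holds for every finite depth. For the dipolar cross section (2),

$$\lambda=\frac{8c_*\,ma_d^2\Delta^2}{15\pi\hbar^3},$$

which grows as the fourth power of the polarizing field and does not depend on its direction. The initial temperature does not enter.

Let $n_0$ and $v_F$ be the central density and Fermi velocity of the ground state of $N_0$ atoms. Then

$$\lambda=\tfrac38\,c_*\,n_0\bar\sigma v_F\,\big[1-(N_f/N_0)^{1/3}\big]^2 .$$

The optimal rate is thus a fixed fraction of the *unblocked* collision rate, with no factor of $(T/T_F)^2$.

The pair (12) corresponds to a simple prescription. After the two preparatory stages, lower the cut at constant speed through the first half of the interval $\Delta$, and then drop it suddenly through the second half. This achieves the rate (1) with $1/4$ in place of $c_*$. Its cooling time exceeds the optimum asymptotically by a factor of at most $324/289\approx1.12$.

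The ramp must be scaled to the time available. Consider a schedule chosen independently of $t$, possibly followed by a final sudden cut, which keeps at least $N_f$ atoms. Its Fermi level converges, so $k$ is constant on $(0,1)$. Applying (iii) $j$ times, with the depth multiplied by $0.6$ each time, and then (ii), gives

$$\varphi(k+x,\tau)\le2^j(0.6^jx)^2\to0\qquad(j\to\infty)$$

for $\tau<1$, and hence $\varphi(y,1)=0$ by (ii). By Eq. (18) such a schedule cools more slowly than any exponential. A long hold followed by a deep spill belongs to this class.

## IV. Sympathetic cooling of two hyperfine states

Consider two hyperfine states with the same polarizability, trap, cut, and initial distribution. By uniqueness their distributions remain equal. For collisions between the two states we take the standard low energy amplitude [15]

$$F(\hat a)=-a_s-2a_d\big[(\hat a\cdot\hat e)^2-\tfrac13\big],$$

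where $a_s$ is the s-wave scattering length. The common distribution obeys Eq. (3) with

$$S=2a_d^2\big[(\hat a\cdot\hat e)^2-(\hat b\cdot\hat e)^2\big]^2+\tfrac12\big[F(\hat a)^2+F(\hat b)^2\big].$$

If $a_s$ and $a_d$ are not both zero, this function has all the properties listed below Eq. (2). Its average gives

$$\bar\sigma=4\pi a_s^2+\frac{32\pi}{9}a_d^2 .$$

Equation (19) therefore holds with this cross section and the same $c_*$, with $N_0$ and $N_f$ counted per state. The case $a_d=0$ is the field-free mixture of Refs. [1,8], with short range p-wave scattering neglected.

## V. Conclusion

We have found the optimal asymptotic rate of evaporative cooling for trapped dipolar fermions, and for balanced mixtures, from the full quantum Boltzmann equation. Starting from any temperature, the gas can be cooled exponentially fast while keeping any fraction of its atoms less than one. The anisotropy of the scattering enters only through the mean cross section. Collisions between holes reduce the rate to between 25% and 28.1% of the value that Auger filling alone would suggest.

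We have not obtained $c_*$ in closed form. The duration of the first stage comes from a compactness argument and is not estimated, so Eq. (19) does not predict the time needed at a given experimental temperature. The model assumes ideal energy-selective removal and rationally independent trap frequencies. It omits mean fields, the discreteness of the levels, and inelastic loss, the last of which creates holes and sets a temperature floor [12,20]. Within this model, Pauli blocking does not force the optimal cooling rate to vanish at low temperature.
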